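\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\sps}[2]{\langle #1,#2\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ran}{Ran}

\numberwithin{equation}{section}
\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\title[Interacting particles in a Stark field]{On the dynamical localisation of interacting particles in a Stark field}
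\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ particles on $\Z$ in a constant electric field, coupled by a decaying pair interaction. De Roeck, Hannani, Lerose and Vandenbosch proved that the spectrum is pure point and left dynamical localisation open. We show that it holds, for all $N$ and with exponential tails, for almost every exponentially decaying interaction. We also show that it fails for two particles with certain interactions of range two. For every exponentially decaying interaction, the distance travelled grows at most logarithmically in time.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider $N$ quantum particles that hop on the lattice $\Z$, feel a constant electric field, and interact in pairs. Let $H$ be their Hamiltonian and let $\psi(t)=e^{-itH}\psi$. The system is called \emph{dynamically localised} if
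\begin{equation}\label{DL}
\sup_{t\in\R}\,\sps{\psi(t)}{|x|^p\psi(t)}<\infty
\end{equation}
for all $p>0$ and all finitely supported $\psi$.

For one particle, \eqref{DL} follows from conservation of energy, since the kinetic energy is bounded \cite{Wannier}. This persists under various perturbations, see for instance \cite{dOP,AOP}. For $N\ge2$ the energy controls only the centre of mass, and one particle may climb the potential while another descends. Whether localisation survives has been much debated under the name of Stark many-body localisation \cite{SHMP,vNBR,Morong}. Bounds on dynamical locality in Stark fermion chains were recently given in \cite{SKK}.

The closest earlier work is that of De Roeck, Hannani, Lerose and Vandenbosch \cite{DHLV}. They prove that $H$ has pure point spectrum for every $N$ and every interaction that vanishes at infinity. They also prove that an eigenvector decays faster than any exponential, unless its eigenvalue is a \emph{threshold}, that is, a sum of energies of smaller systems. Pure point spectrum, however, is compatible with almost ballistic spreading \cite{RJLS}. Accordingly, \cite{DHLV} leaves \eqref{DL} open and notes that very slow transport cannot be ruled out. It also states, as an unproved expectation, that for typical parameters no threshold is an eigenvalue.

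Here we show that both localisation and slow transport occur. For almost every exponentially decaying interaction, \eqref{DL} holds for all $N$ and no threshold is an eigenvalue (Theorem~\ref{thm-loc}). The words ``almost every'' cannot be dropped, since \eqref{DL} fails for explicit interactions of range two (Theorem~\ref{thm-fail}). Such transport is always slow: for every exponentially decaying interaction the particles cover a distance $O(\log t)$ at most (Theorem~\ref{thm-speed}). We know of no earlier proof or disproof of \eqref{DL} for this model with $N\geq 2$.

The guiding idea comes from the work of C\'ardenas, Hundertmark, Stockmeyer and Wugalter on planar magnetic fields \cite{CHSW}. They use exponential weights to tie the position to the angular momentum. The Heisenberg derivative of the angular momentum is then supported where the perturbation is small, and a logarithmic bound follows. In our setting the role of the angular momentum is taken by the energies of all subsets of particles. Each of them controls the centre of mass of its subset, and changes only when that subset meets another particle.

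A further argument is needed to pass from logarithmic bounds to bounds uniform in time. If the interaction is raised by $s$ at all distances up to some large scale, an arrangement with $m$ bound pairs gains the energy $sm$. Our tunnelling estimates show that, at a suitably chosen scale, this moves the eigenvalues monotonically past the thresholds. Shifting many random variables at once is a device from Wegner estimates \cite{Stollmann}, and it is used for several particles in \cite{CS}. In contrast with \cite{CS,AW}, there is no spatial disorder here, and the randomness dies out exponentially as the particles separate.

The rest of this section contains the model and the results. Section~\ref{sec-loc} derives dynamical localisation from the tunnelling estimates. Section~\ref{sec-weights} develops the exponential weights and proves the bounds on the speed, from which Section~\ref{sec-tun} obtains the tunnelling estimates. The counterexample occupies Section~\ref{sec-fail} and the appendix.

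\subsection{The model and main results}
Let $g\in\R$ and let $v:\Z\to\R$ be bounded and even. On $\ell^2(\Z^N)$, with canonical basis $(\delta_x)$, let $\Delta_i$ be the sum of the two unit shifts in the variable $x_i$. For $S\subset\{1,\dots,N\}$ we put
\begin{equation}\label{HS}
X_S=\sum_{i\in S}x_i,\qquad
H_S=X_S+g\sum_{i\in S}\Delta_i+\sum_{i<j,\ i,j\in S}v(x_i-x_j).
\end{equation}
For $S=\{1,\dots,N\}$ we write $X$ and $H$. Up to a rescaling of time and a reflection, $H$ is the operator of \cite{DHLV} with an arbitrary non-zero field. With
\[
M=\tbinom N2,\qquad \beta=2|g|N+M\n{v}_\infty,
\]
we have $\n{H_S-X_S}\le\beta$, so $H_S$ is self-adjoint. Since $H$ commutes with permutations, our upper bounds also apply to bosons and fermions. We write $|x|=\max_i|x_i|$ and $\diam x=\max_{i,j}|x_i-x_j|$. The spectral projection of $H$ onto a Borel set $B$ is $E_B(H)$.

For a partition $\cP$ of $\{1,\dots,N\}$ let
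\[
H_\cP=\sum_{S\in\cP}H_S,\qquad m(\cP)=\sum_{S\in\cP}\tbinom{|S|}{2}.
\]
Thus $m(\cP)$ counts the pairs that interact in $H_\cP$, and it decreases strictly under proper refinement. We define the closed sets
\[
\Sigma_m=\bigcup_{m(\cP)\le m}\sigma(H_\cP)\quad(0\le m\le M),\qquad \Sigma_{-1}=\emptyset .
\]
The set of thresholds is $\Sigma_{M-1}$.

Let $\cQ$ be a partition, $x\in\Z^N$ and $\ell>0$. We order the particles of each block of $\cQ$ by position and cut the block at every gap longer than $\ell$. The resulting partition is denoted by $\cP^\cQ_\ell(x)$, and $m^\cQ_\ell(x)=m(\cP^\cQ_\ell(x))$. We omit $\cQ$ when it has a single block.

We use two conditions on the interaction.

\begin{condition}\label{con1}
There are $A>0$ and $0<a\le\frac12$ such that $|v(r)|\le Ae^{-a|r|}$ for all $r\in\Z$.
\end{condition}

\begin{condition}\label{con2}
The values $v(0),v(1),\dots$ are independent random variables, and Condition~\ref{con1} holds with deterministic $A$ and $a$. There are $A'>0$ and $a'\ge a$ such that $v(r)$ has a density of total variation at most $A'e^{a'r}$ for each $r\ge0$.
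\end{condition}

\begin{remark}
Let $v_0$ be any exponentially decaying even interaction, for instance one between nearest neighbours. Then $v(r)=v_0(r)+\epsilon e^{-a'|r|}\omega_{|r|}$ satisfies Condition~\ref{con2} if the $\omega_r$ are independent and uniform on $[-1,1]$. Here $\epsilon>0$ may be arbitrarily small and $a'$ arbitrarily large.
\end{remark}

The constants in our estimates may depend on $N$, on $g$, and on $\n v_\infty$ or the constants in the conditions that are assumed. The first result is the basic tool.

\begin{theorem}[Tunnelling estimates]\label{thm-tun}
Assume Condition~\ref{con1}. There are $C,\kappa>0$ with the following properties.
\begin{enumerate}[\rm(i)]
\item For all $x\in\Z^N$ and $j\in\Z$,
\begin{equation}\label{cm}
\n{E_{[j,j+1)}(H)\delta_x}\le Ce^{-|j-X(x)|}.
\end{equation}
\item Let $\cQ$ be a partition, $0\le m\le M$, $\ell>0$ and $0<\eta\le1$. If $B\subset\R$ is a Borel set of diameter at most $N$ with $\dist(B,\Sigma_{m-1})\ge\eta$, then
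\begin{equation}\label{tun}
\n{\one_{\{m^\cQ_\ell<m\}}E_B(H_\cQ)}\le C\eta^{-\kappa}e^{-a\ell}.
\end{equation}
\end{enumerate}
\end{theorem}

For eigenvectors, a bound like \eqref{cm} is contained in \cite{DHLV}. The important feature of \eqref{tun} is that the forbidden region begins at gaps of order $\log(1/\eta)$.

Next we bound the motion for every interaction. Let $x_{(1)}\ge\dots\ge x_{(N)}$ be the ordered coordinates of $x$, and put
\[
d(x,y)=\max_k|x_{(k)}-y_{(k)}|,\qquad
D_p(t)=\sup_{y}\Big(\sum_xd(x,y)^p\,|\sps{\delta_x}{e^{-itH}\delta_y}|^2\Big)^{1/p}.
\]
Finally, let $v^*(L)=\sup_{|r|>L}|v(r)|$.

\begin{theorem}[Bounds on the displacement]\label{thm-speed}
Let $p>0$.
\begin{enumerate}[\rm(i)]
\item For every bounded even $v$,
\[
D_p(t)\le C_p\inf_{L\ge1}\big(L+|t|\,v^*(L)+|t|\,e^{-L}\big).
\]
In particular, as $t\to\infty$, $D_p(t)=O(t^{1/(1+\alpha)})$ if $v(r)=O(|r|^{-\alpha})$ with $\alpha>0$, and $D_p(t)=O(\log t)$ under Condition~\ref{con1}.
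\item If $v$ has finite range, then $D_p(t)=O(\log t/\log\log t)$.
\end{enumerate}
\end{theorem}

Under Condition~\ref{con1} the spectrum of $H$ is pure point \cite{DHLV}. We may therefore define
\[
Q(x,y)=\sum_\lambda\n{E_{\{\lambda\}}(H)\delta_x}\,\n{E_{\{\lambda\}}(H)\delta_y}\ \ge\ \sup_{t\in\R}|\sps{\delta_y}{e^{-itH}\delta_x}|.
\]
The following is our main result.

\begin{theorem}[Dynamical localisation]\label{thm-loc}
Assume Condition~\ref{con2}. For every $N\ge2$ and $g\in\R$ there are $C,\Gamma,\mu>0$ such that
\begin{equation}\label{main}
\EE\,Q(x,y)\le C\,e^{\Gamma\diam x}\,e^{-\mu|x-y|},\qquad x,y\in\Z^N.
\end{equation}
Moreover, almost surely the following hold for all $N\geq2$.
\begin{enumerate}[\rm(i)]
\item $\sup_{t}\n{e^{\mu|x|/2}e^{-itH}\psi}<\infty$ for every finitely supported $\psi$.
\item No point of $\Sigma_{M-1}$ is an eigenvalue of $H$.
\end{enumerate}
\end{theorem}

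\begin{remarks}
(i) There is no smallness assumption on $g$ or $v$, and no restriction on the energy.

(ii) By part (ii) and the result of \cite{DHLV} quoted above, almost surely \emph{every} eigenvector decays faster than any exponential.

(iii) An exponential prefactor in \eqref{main} is unavoidable, since $Q(x,y)=1$ whenever $y$ is a permutation of $x$.
\end{remarks}

The last theorem shows that exceptional interactions exist, even of finite range.

\begin{theorem}[Failure of dynamical localisation]\label{thm-fail}
Let $N=2$ and $0<k<4|g|$. Let $\nu$ be any positive Dirichlet eigenvalue of $-\frac{d^2}{dq^2}-k^2\cos^2q$ on $(-\frac\pi2,\frac\pi2)$. Put
\[
v(\pm1)=\sqrt\nu,\qquad v(\pm2)=-4g^2\sqrt\nu/k^2,\qquad v(r)=0\ \text{ otherwise}.
\]
Then, for $\psi=(\delta_{(1,0)}-\delta_{(0,1)})/\sqrt2$ and every $p>2$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\sps{\psi(t)}{|x_1-x_2|^p\psi(t)}\,dt=\infty .
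\]
\end{theorem}

\begin{remark}
Condition~\ref{con2} requires randomness at all distances. We do not decide whether \eqref{DL} holds for typical interactions of a fixed finite range, or for typical interactions with power decay. For these our upper bound is Theorem~\ref{thm-speed}. All constants depend on $N$, so nothing is claimed at positive density.
\end{remark}

\section{From tunnelling estimates to dynamical localisation}\label{sec-loc}

In this section we deduce Theorem~\ref{thm-loc} from Theorem~\ref{thm-tun}. We first show that the spectrum is very thin.

\begin{lemma}\label{lem-cover}
Assume Condition~\ref{con1}. There are $C,K>0$ such that, for $0<\ve\le\frac12$, the image of $\Sigma_M$ in $\R/\Z$ is covered by at most $C|\log\ve|^K$ closed arcs of length $\ve$.
\end{lemma}

\begin{proof}
We use induction on $N$. For $N=1$ the spectrum is $\Z$ \cite{Wannier}. Let $N\ge2$. The set $\Sigma_{M-1}$ is a finite union of closures of sums of spectra of smaller systems. Using the induction hypothesis with $\ve/N$, we obtain a cover of the required kind for $\Sigma_{M-1}$, and then for its $\ve$-neighbourhood.

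Translating all particles by one site conjugates $H$ to $H+N$. It therefore remains to count the spectrum of $H$ in
\[
B=\{\lambda\in[0,N]:\dist(\lambda,\Sigma_{M-1})\ge\ve\}.
\]
Let $\vp\in\Ran E_B(H)$ be a unit vector. By \eqref{tun}, $\n{\one_{\{m_\ell<M\}}\vp}\le\frac12$ for $\ell=C|\log\ve|$ with $C$ large. Since $\n{X\vp}\le N+\beta$, we also have $\n{\one_{\{|X|>2(N+\beta)\}}\vp}\le\frac12$. Hence $\vp$ cannot vanish on
\[
\Omega=\{x: m_\ell(x)=M,\ |X(x)|\le2(N+\beta)\}.
\]
Points of $\Omega$ have diameter at most $N\ell$, so $\dim\Ran E_B(H)\le|\Omega|\le C\ell^{N-1}$.
\end{proof}

We shall use the spectral averaging bound of Combes and Hislop \cite[Section~4]{CH} in the following form. If $H$ is self-adjoint, $W$ is bounded, and $W\ge|\delta_x\rangle\langle\delta_x|$, then
\begin{equation}\label{avg}
\int_0^1\n{E_I(H+sW)\delta_x}^2\,ds\le C|I|
\end{equation}
for every interval $I$, with an absolute constant $C$.

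From now on we assume Condition~\ref{con2} and display the dependence on $v$ where needed. Let $C_0$ and $\kappa$ be the constants of \eqref{tun} with $2A$ in place of $A$. For $\ell>0$ we set
\begin{equation}\label{par}
\eta(\ell)=e^{-c_0\ell},\quad \ve(\ell)=e^{-c_1\ell},\qquad c_0=\frac a{4\kappa},\quad c_1=a'N+1+\frac a2 .
\end{equation}
We may assume $\kappa\ge1$, so that $c_1>c_0$. The next lemma is the core of the proof.

\begin{lemma}\label{lem-step}
Let $0\le m\le M-1$, let $J$ be a closed interval of length one, and let $\diam x\le\ell$. Put
\[
B(v)=\{\lambda\in J:\ \dist(\lambda,\Sigma_m(v))\le\ve(\ell),\ \dist(\lambda,\Sigma_{m-1}(v))\ge\eta(\ell)\}
\]
and $F(v)=\n{E_{B(v)}(H(v))\delta_x}^2$. Then $\EE F(v)\le Ce^{-a\ell/8}$, uniformly in $J$, $x$ and $\ell$.
\end{lemma}

\begin{proof}
The function $F$ is upper semicontinuous for the supremum norm, hence measurable, and $0\le F\le1$. So we may assume that $\ell$ is large. We write $\ve=\ve(\ell)$, $\eta=\eta(\ell)$ and
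\[
s_0=e^{-(a'N+1)\ell},\qquad \gamma=C_0(\eta/4)^{-\kappa}e^{-a\ell}.
\]
For large $\ell$ we have
\begin{equation}\label{rel}
\ve=s_0e^{-a\ell/2},\qquad s_0M\gamma\le\ve\le\eta/2,\qquad s_0M\le1,\qquad s_0\le Ae^{-aN\ell}.
\end{equation}
Fix $v$. For $0\le s\le s_0$ let $v_s=v+s\one_{\{|r|\le N\ell\}}$. It satisfies Condition~\ref{con1} with $2A$ in place of $A$. For each partition $\cQ$,
\[
H_\cQ(v_s)=H_\cQ(v)+s\cN_\cQ ,
\]
where $\cN_\cQ$ counts the pairs that lie in a common block of $\cQ$ and are at distance at most $N\ell$. The blocks of $\cP_\ell^\cQ(\cdot)$ have diameter less than $N\ell$. Therefore
\begin{equation}\label{count}
m^\cQ_\ell\le\cN_\cQ\le m(\cQ).
\end{equation}

\emph{Step 1: the relevant thresholds move with velocity $m$.}
Let $\lambda\in B(v_s)$. There are $\cQ$ with $m(\cQ)\le m$ and $\tau\in\sigma(H_\cQ(v_s))$ with $|\lambda-\tau|\le\ve$. Since $\dist(\tau,\Sigma_{m-1}(v_s))\ge\eta/2$, we must have $m(\cQ)=m$.

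For $0<\iota\le\eta/4$ take a unit vector $\vp\in\Ran E_{[\tau-\iota,\tau+\iota]}(H_\cQ(v_s))$. By \eqref{count}, $\cN_\cQ-m$ vanishes outside $\{m_\ell^\cQ<m\}$. Hence \eqref{tun} gives $\n{(\cN_\cQ-m)\vp}\le M\gamma$, and by \eqref{rel}
\[
\n{(H_\cQ(v)+sm-\tau)\vp}\le\iota+\ve .
\]
Letting $\iota\to0$, we find $\dist(\lambda-sm,\Sigma_m(v))\le2\ve$.

By Lemma~\ref{lem-cover} there are thus points $\lambda_1,\dots,\lambda_n$, with $n\le C\ell^K$, which depend on $v$ and $J$ but \emph{not on $s$}, such that $B(v_s)$ is a disjoint union of Borel sets $B_1,\dots,B_n$ with
\[
B_i-sm\subset[\lambda_i-3\ve,\lambda_i+3\ve].
\]

\emph{Step 2: comparison with a monotone family.}
Let $\cN=\cN_\cQ$ for the partition with one block, and put
\[
W=\max(\cN-m,0),\qquad \widetilde H_s=H(v)+sW .
\]
The difference $\widetilde H_s-(H(v_s)-sm)$ equals $s\max(m-\cN,0)$. By \eqref{count} this function is at most $s_0M\one_{\{m_\ell<m\}}$. For a unit vector $\vp\in\Ran E_{B_i}(H(v_s))$, the bounds \eqref{tun} and \eqref{rel} now give
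\[
\n{(\widetilde H_s-\lambda_i)\vp}\le3\ve+s_0M\gamma\le4\ve .
\]
Let $h=\sqrt{s_0\ve}$ and $I_i=[\lambda_i-h,\lambda_i+h]$. Then $\n{E_{\R\setminus I_i}(\widetilde H_s)\vp}\le4\ve/h$. Taking the supremum of $|\sps{\delta_x}{\vp}|$ over all such $\vp$, we obtain
\[
\n{E_{B_i}(H(v_s))\delta_x}\le\n{E_{I_i}(\widetilde H_s)\delta_x}+4\ve/h .
\]
Since $\diam x\le\ell$, we have $W(x)=M-m\ge1$, so \eqref{avg} applies to $\widetilde H_s$. We square, sum over $i$, and average over $s$. This yields, for every $v$ satisfying Condition~\ref{con1},
\begin{equation}\label{det}
\frac1{s_0}\int_0^{s_0}F(v_s)\,ds\le Cn\Big(\frac h{s_0}+\frac{\ve^2}{h^2}\Big)\le C\ell^Ke^{-a\ell/4}.
\end{equation}

\emph{Step 3: removal of the shift.}
Translating a density by $s$ changes it in $L^1$ by at most $s$ times its total variation. By independence and $0\le F\le1$,
\[
\EE F(v)\le\EE F(v_s)+s_0\sum_{0\le r\le N\ell}A'e^{a'r}\le\EE F(v_s)+C\ell e^{-\ell}.
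\]
We average this over $s\in[0,s_0]$ and use \eqref{det}.
\end{proof}

The restriction on the distance to $\Sigma_{m-1}$ is removed by using $M$ different scales.

\begin{proposition}\label{prop-wegner}
There are $C,c_2>0$ with the following property. If $J$ is a closed interval of length one, $\diam x\le\ell$, and
\[
J_\ell=\{\lambda\in J:\dist(\lambda,\Sigma_{M-1})\le e^{-c_2\ell}\},
\]
then $\EE\n{E_{J_\ell}(H)\delta_x}^2\le Ce^{-a\ell/8}$.
\end{proposition}

\begin{proof}
Let $\ell_m=(c_1/c_0)^m\ell$, so that $\ve(\ell_{m-1})=\eta(\ell_m)$. Define $c_2$ by $e^{-c_2\ell}=\ve(\ell_{M-1})$. Given $\lambda\in J_\ell$, let $m\in\{0,\dots,M-1\}$ be the least index with $\dist(\lambda,\Sigma_m)\le\ve(\ell_m)$. Then $\dist(\lambda,\Sigma_{m-1})\ge\eta(\ell_m)$, by minimality if $m\geq1$ and trivially if $m=0$. So $J_\ell$ is covered by $M$ sets of the form treated in Lemma~\ref{lem-step}, at the scales $\ell_m\ge\ell$.
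\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-loc}]
Letting $\ell\to\infty$ in Proposition~\ref{prop-wegner}, we see that almost surely $E_{\Sigma_{M-1}}(H)\delta_x=0$ for all $x$. This proves (ii).

Let $Q_j(x,y)$ be the part of the sum defining $Q(x,y)$ that comes from $\lambda\in[j,j+1)$. Put $J=[j,j+1]$. By the Cauchy--Schwarz inequality, $Q_j\le1$ and
\begin{equation}\label{split}
Q_j(x,y)\le\n{E_{J_\ell}(H)\delta_x}+\n{E_{J\setminus J_\ell}(H)\delta_y}.
\end{equation}
Let $R=\diam y$ and $\Gamma_0=2N\kappa c_2/a$. Suppose that $R>\Gamma_0\diam x$, and choose $\ell=R/\Gamma_0$. The first term in \eqref{split} has expectation at most $Ce^{-a\ell/16}$. The configuration $y$ has a gap longer than $R/N$, so $m_{R/N}(y)<M$. By \eqref{tun}, the second term is at most
\[
Ce^{\kappa c_2\ell}e^{-aR/N}=Ce^{-aR/(2N)}.
\]
Together with $Q_j\le1$, this shows that for some $\mu_1>0$ and all $x,y,j$,
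\[
\EE\,Q_j(x,y)\le Ce^{-2\mu_1(\diam y-\Gamma_0\diam x)}.
\]
On the other hand, \eqref{cm} gives $Q_j(x,y)\le Ce^{-|j-X(x)|-|j-X(y)|}$. We take the geometric mean of these two bounds and sum over $j$:
\[
\EE\,Q(x,y)\le Ce^{-\mu_1(\diam y-\Gamma_0\diam x)}e^{-|X(x)-X(y)|/4}.
\]
Since $|x-y|\le\diam x+\diam y+|X(x)-X(y)|$, this proves \eqref{main} with $\mu=\min(\mu_1,\frac14)$. It follows that almost surely $\sum_ye^{\mu|y|/2}Q(x,y)<\infty$ for all $x$, which gives (i). As there are countably many $N$, one event of probability one serves for all of them.
\end{proof}

\section{Exponential weights for the cluster energies}\label{sec-weights}

In this section $v$ is any bounded even function. To avoid questions of domain, we restrict all operators to a cube $\Lambda=([-R,R]\cap\Z)^N$. Our bounds do not depend on $R$. Finitely supported vectors form a core for $H$, so the restrictions converge to $H$ in the strong resolvent sense as $R\to\infty$.

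The first lemma says that $H_S$ controls $X_S$. It is an imaginary time estimate of the kind used in \cite{AKL}.

\begin{lemma}\label{lem-comp}
Let $\theta\in\R$ and $b_\theta=\exp(\beta e^{|\theta|})$. On $\ell^2(\Lambda)$, for every $S$,
\[
\n{e^{\theta H_S}e^{-\theta X_S}}\le b_\theta,\qquad \n{e^{\theta X_S}e^{-\theta H_S}}\le b_\theta .
\]
\end{lemma}

\begin{proof}
Each hop changes $X_S$ by one. Hence $K(s)=e^{sX_S}(H_S-X_S)e^{-sX_S}$ has norm at most $\beta e^{|s|}$. The matrix $Z(s)=e^{sH_S}e^{-sX_S}$ satisfies $Z'=ZK$ and $(Z^{-1})'=-KZ^{-1}$. Gronwall's inequality gives both bounds.
\end{proof}

We now follow all the energies $H_S$ at once, with weights that are log-concave in $|S|$. The underlying picture, in which conservation of the dipole moment stops isolated groups of particles from drifting, is familiar from \cite{Sala,KHN}.

\begin{proposition}\label{prop-kernel}
For all $\theta>0$, $L\ge0$, $t\in\R$ and $x,y\in\Z^N$,
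\begin{equation}\label{kernel}
|\sps{\delta_x}{e^{-itH}\delta_y}|\le b_\theta^2\exp\Big(b_\theta^2M\zeta|t|+\tfrac14\theta N^2L-\tfrac12\theta\,d(x,y)\Big),
\end{equation}
where $\zeta=v^*(L)+\n{v}_\infty e^{-\theta L/2}$.
\end{proposition}

\begin{proof}
It suffices to work in $\Lambda$ and with $t\ge0$. Let $T_k(y)=y_{(1)}+\dots+y_{(k)}$, with $T_0=0$, and put
\[
\phi_k=T_k(y)+Lk(N-k),\qquad w_S=e^{\theta(X_S-\phi_{|S|})}.
\]
Since $T_k(y)$ is concave in $k$, we have $\phi_{k-1}+\phi_{k+1}-2\phi_k\le-2L$. Let $i\in S$ and $j\notin S$. Then
\[
X_S=\tfrac12\big(X_{S\setminus\{i\}}+X_{S\cup\{j\}}\big)+\tfrac12(x_i-x_j).
\]
Where $|x_i-x_j|\le L$, it follows that $w_S\le e^{-\theta L/2}(w_{S\setminus\{i\}}w_{S\cup\{j\}})^{1/2}$. Consequently, on all of $\Lambda$,
\begin{equation}\label{concave}
|v(x_i-x_j)|\,w_S\le v^*(L)\,w_S+\tfrac12\n v_\infty e^{-\theta L/2}\big(w_{S\setminus\{i\}}+w_{S\cup\{j\}}\big).
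\end{equation}

Let $\psi(t)=e^{-itH}\delta_y$ and
\[
Y_S(t)=e^{-\theta\phi_{|S|}}\n{e^{\theta H_S}\psi(t)},\qquad Y(t)=\max_SY_S(t).
\]
Lemma~\ref{lem-comp} gives $\n{w_S\psi(t)}\le b_\theta Y(t)$. It also gives $Y(0)\le b_\theta$, because $X_S(y)\le T_{|S|}(y)$.

Write $H=H_S+H_{S^c}+V_S$, where $V_S=\sum_{i\in S,j\notin S}v(x_i-x_j)$ has at most $M$ terms. As $H_S$ commutes with $H_{S^c}$,
\[
i\frac d{dt}e^{\theta H_S}\psi(t)=(H_S+H_{S^c})\,e^{\theta H_S}\psi(t)+e^{\theta H_S}V_S\psi(t).
\]
By Duhamel's formula, Lemma~\ref{lem-comp} and \eqref{concave},
\[
Y_S(t)\le Y_S(0)+b_\theta\int_0^t\n{w_SV_S\psi(s)}\,ds\le b_\theta+b_\theta^2M\zeta\int_0^tY(s)\,ds .
\]
Hence $Y(t)\le b_\theta\exp(b_\theta^2M\zeta t)$. We choose for $S$ the labels of the $k$ largest coordinates of $x$, and obtain
\[
|\sps{\delta_x}{e^{-itH}\delta_y}|\le\frac{b_\theta Y(t)}{w_S(x)}\le b_\theta^2\exp\Big(b_\theta^2M\zeta t+\tfrac14\theta N^2L-\theta\big(T_k(x)-T_k(y)\big)\Big).
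\]
The matrix $H$ is real and symmetric, so the left side is symmetric in $x$ and $y$. We may therefore replace $T_k(x)-T_k(y)$ by its absolute value. Finally, $x_{(k)}=T_k(x)-T_{k-1}(x)$ implies $\max_k|T_k(x)-T_k(y)|\ge d(x,y)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-speed}]
At most $N!(2n+1)^N$ points $x$ satisfy $d(x,y)\le n$. Suppose that $\rho\geq1$ and that the left side of \eqref{kernel} is at most $Ce^{-d(x,y)/2}$ whenever $d(x,y)\ge\rho$. Using unitarity for the remaining $x$, we then get $D_p(t)\le C_p\rho$.

\emph{Case} (i): With $\theta=2$, \eqref{kernel} shows that $\rho=C(L+|t|v^*(L)+|t|e^{-L})$ is admissible. The two special cases follow with $L=t^{1/(1+\alpha)}$ and $L=a^{-1}\log t$.

\emph{Case} (ii): For large $t$ take $L=8\log t/\log\log t$ and $\theta=\log L$. Then $v^*(L)=0$ and $b_\theta^2=e^{2\beta L}$, so
\[
b_\theta^2M\zeta t=M\n v_\infty\,t\,e^{2\beta L-\frac12L\log L}\le1
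\]
for large $t$. If $d=d(x,y)\ge N^2L$, the right side of \eqref{kernel} is at most $\exp(1+2\beta d-\theta d/4)$. For large $t$ this is at most $e^{1-d}$, so $\rho=N^2L$ is admissible.
\end{proof}

\section{The tunnelling bounds}\label{sec-tun}

Assume Condition~\ref{con1}. We apply \eqref{kernel} to each block of a partition $\cP$, with $\theta=2$ and $L=a^{-1}\log(1+|t|)$. Then $\zeta|t|\le2A$. Multiplying the bounds for the blocks, we get
\begin{equation}\label{cone}
|\sps{\delta_x}{e^{-itH_\cP}\delta_y}|\le C(1+|t|)^{\kappa_0}e^{-d_\cP(x,y)},\qquad \kappa_0=\frac{N^2}{2a}.
\end{equation}
Here $d_\cP(x,y)=\sum_{S\in\cP}d(x_S,y_S)$ and $x_S=(x_i)_{i\in S}$.

\begin{proof}[Proof of Theorem~\ref{thm-tun}]
\emph{Proof of \eqref{cm}.} In each cube, Lemma~\ref{lem-comp} gives $\n{e^{\pm(H-X(x))}\delta_x}\le b_1$. The spectral measure $\mu_x$ of $\delta_x$ therefore satisfies $\int e^{2|\lambda-X(x)|}d\mu_x(\lambda)\le2b_1^2$. This bound survives the weak limit $R\to\infty$, and it implies \eqref{cm}.

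\emph{Proof of \eqref{tun}.} For $m=0$ there is nothing to prove. Let $m\geq1$, and let $\cP$ be a refinement of $\cQ$ with $m(\cP)<m$. Let $\chi$ be the indicator function of $\{y:\cP^\cQ_\ell(y)=\cP\}$. The indicator function in \eqref{tun} is a sum of boundedly many such $\chi$, so it suffices to estimate $E_B(H_\cQ)\chi$.

The operator $V=H_\cQ-H_\cP$ is a sum of terms $v(x_i-x_j)$, where $i$ and $j$ lie in different blocks $S,S'$ of $\cP$ but in the same block of $\cQ$. Let $\chi(y)=1$. Then each coordinate of $y_S$ is at distance more than $\ell$ from each coordinate of $y_{S'}$. Moreover, $x_i$ is within $d(x_S,y_S)$ of some coordinate of $y_S$, and likewise for $x_j$. Thus $|x_i-x_j|\ge\ell-d_\cP(x,y)$. Since $a\le\frac12$, \eqref{cone} gives
\[
|\sps{\delta_x}{Ve^{-itH_\cP}\chi\,\delta_y}|\le C(1+|t|)^{\kappa_0}e^{-a\ell}e^{-d_\cP(x,y)/2}.
\]
The last factor is summable in either variable, uniformly in the other. By the Schur test and Duhamel's formula,
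\begin{equation}\label{duh}
\n{(e^{-itH_\cQ}-e^{-itH_\cP})\chi}\le C(1+|t|)^{\kappa_0+1}e^{-a\ell}.
\end{equation}

We mollify the indicator function of the $\eta/2$-neighbourhood of $B$ at scale $\eta/4$. This gives a smooth $f$ with $f=1$ on $B$ and $f=0$ on $\Sigma_{m-1}$. It is supported in an interval of length $N+2$, and $\n{f^{(k)}}_\infty\le C_k\eta^{-k}$. For $\kappa=\lceil\kappa_0\rceil+3$ we can therefore write
\[
f(\lambda)=\int e^{-it\lambda}\check f(t)\,dt,\qquad |\check f(t)|\le C\eta^{-\kappa}(1+|t|)^{-\kappa}.
\]
Since $\sigma(H_\cP)\subset\Sigma_{m-1}$, we have $f(H_\cP)=0$. Hence, by \eqref{duh},
\[
\n{E_B(H_\cQ)\chi}\le\n{f(H_\cQ)\chi}=\n{(f(H_\cQ)-f(H_\cP))\chi}\le C\eta^{-\kappa}e^{-a\ell}.\qedhere
\]
\end{proof}

\section{A model without dynamical localisation}\label{sec-fail}

Let $N=2$, let $v$ be as in Theorem~\ref{thm-fail}, and write $v_1=v(1)$, $v_2=v(2)$. Thus
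\begin{equation}\label{choice}
v_1^2=\nu,\qquad 4g^2v_1/v_2=-k^2 .
\end{equation}
We use the coordinates $n=x_1+x_2$ and $r=x_1-x_2$, and identify antisymmetric functions with their restrictions to $r\ge1$. Then $H$ acts as
\[
(\widehat H\psi)(n,r)=(n+v(r))\psi(n,r)+g\sum_{\pm,\pm}\psi(n\pm1,r\pm1),\qquad\psi(n,0)=0 .
\]
We consider $\widehat H$ on all of $\ell^2(\Z\times\N)$, dropping the constraint that $n+r$ be even. It preserves the parity of $n+r$, and a unit shift in $n$ conjugates it to $\widehat H+1$. So the distribution of $r$ in the state $e^{-it\widehat H}\delta_{(n,1)}$ does not depend on $n$. It equals the distribution of $|x_1-x_2|$ in the state $\psi(t)$ of Theorem~\ref{thm-fail}.

Localisation fails because of a resonance at the threshold $0$.

\begin{lemma}\label{lem-res}
The operator $\widehat H$ has trivial kernel. However, the difference equation $\widehat H\Psi=0$ has a solution with $\Psi(\cdot,1)\ne0$ and $\sum_n|\Psi(n,r)|^2\le Cr$ for all $r\geq1$.
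\end{lemma}

\begin{proof}
Put $u_r(q)=\sum_n\Psi(n,r)e^{inq}$. The equation becomes that of a periodically driven chain, as in \cite{DK}:
\begin{equation}\label{floq}
(\mathcal Ku)_r+v(r)u_r=0,\qquad (\mathcal Ku)_r=-iu_r'+2g\cos q\,(u_{r+1}+u_{r-1}),\quad u_0=0 .
\end{equation}
Let $u^+$ and $u^-$ be the even and odd parts of $u$ under $q\mapsto\pi-q$. This reflection anticommutes with $\mathcal K$. Hence \eqref{floq} is equivalent to
\begin{equation}\label{pm}
\mathcal Ku^-+vu^+=0,\qquad \mathcal Ku^++vu^-=0 .
\end{equation}

Consider first smooth solutions with $u_r^-=0$ for all $r\ge2$, and write $f=u_1^-$. The first equation in \eqref{pm} says exactly that
\begin{equation}\label{init}
u_1^+=\frac i{v_1}f',\qquad u_2^+=-\frac{2g}{v_2}\,f\cos q .
\end{equation}
In view of \eqref{choice}, the second one then reads
\begin{equation}\label{rec}
-f''-k^2f\cos^2q=\nu f,\qquad 2g\cos q\,(u^+_{r+1}+u^+_{r-1})=i(u_r^+)'\quad(r\ge2).
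\end{equation}
Being odd under the reflection, $f$ vanishes at $\pm\pi/2$. It is therefore determined up to a factor, and it determines $u$. Lemma~\ref{lem-mathieu} provides a solution of this kind with $f\ne0$, $\n{u_r}_\infty\le Cr^{1/2}$ and $\sum_r\n{u_r}_{L^2}^2=\infty$. This gives the required $\Psi$. It also shows that no non-zero solution of this kind is square summable.

Now let $u$ correspond to any element of $\ker\widehat H$. By \eqref{floq} it is a smooth $\ell^2$-valued function of $q$. Put
\[
z_r(y)=\int_{-\pi/2}^{\pi/2}u_r^-(q)\,e^{2igy\sin q}\cos q\,dq .
\]
For $r\ge3$ we have $(\mathcal Ku^-)_r=0$. We integrate by parts, using $u_r^-(\pm\pi/2)=0$, and find
\[
z_{r+1}(y)+z_{r-1}(y)=y\,z_r(y),\qquad r\ge3 .
\]
For $-2<y<2$ this recursion has no non-zero square summable solution. So $z_r(y)=0$ for these $y$ and all $r\ge2$. Each $z_r$ is entire, and it is the Fourier transform of $u_r^-$ in the variable $\sin q$. Hence $u_r^-=0$ for $r\ge2$. By the previous paragraph, $u=0$.
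\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-fail}]
Choose $n_0$ with $\Psi(n_0,1)\neq0$, and let
\[
\vp(t)=e^{-it\widehat H}\delta_{(n_0,1)},\qquad \Phi_T=\frac1T\int_0^T\vp(t)\,dt .
\]
By \eqref{kernel}, $\vp(t)$ decays exponentially in $(n,r)$, locally uniformly in $t$. We may thus differentiate the pairing $\sps{\Psi}{\vp(t)}$ and sum by parts, which shows that it is constant. Therefore $|\sps\Psi{\Phi_T}|=|\Psi(n_0,1)|$ for all $T$. On the other hand, $\n{\Phi_T}\to0$ by the mean ergodic theorem, because $\ker\widehat H=\{0\}$.

For $R\ge1$ and $p>2$, the bound on $\Psi$ gives
\[
|\Psi(n_0,1)|\le CR\,\n{\Phi_T}+CR^{1-p/2}\,\n{r^{p/2}\Phi_T}.
\]
Hence $\liminf_{T\to\infty}\n{r^{p/2}\Phi_T}\ge cR^{p/2-1}$ with $c>0$, and $R$ is arbitrary. The theorem follows from $\n{r^{p/2}\Phi_T}^2\le\frac1T\int_0^T\n{r^{p/2}\vp(t)}^2dt$.
\end{proof}

\appendix
\section{The resonant solution}

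We solve the recursion by means of Whittaker's integral representation of Mathieu functions \cite[Chapter~XIX]{WW}. We also need the following endpoint asymptotics \cite[Section~2.8]{Erdelyi}. Let $\alpha$ and $\vartheta$ be smooth on $[-1,1]$, with $\vartheta$ real and $\vartheta'$ nowhere zero. Then, as $r\to\infty$,
\begin{equation}\label{erd}
\int_{-1}^1\sqrt{1-z^2}\,\alpha(z)e^{ir\vartheta(z)}dz=r^{-3/2}\sum_{z=\pm1}c_z\,\alpha(z)e^{ir\vartheta(z)}+O(r^{-5/2}).
\end{equation}
The constants $c_{\pm1}$ are non-zero and depend only on $\vartheta$. The error is uniform for $\alpha$ in bounded subsets of $C^\infty$.

\begin{lemma}\label{lem-mathieu}
The system \eqref{init}, \eqref{rec} has a smooth $2\pi$-periodic solution such that $f\ne0$ is odd and all $u_r^+$ are even under $q\mapsto\pi-q$. It satisfies $\n{u_r^+}_\infty\le Cr^{1/2}$, and $\sum_r|u_r^+(q)|^2=\infty$ for every $q$.
\end{lemma}

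\begin{proof}
Let $f_0$ be a Dirichlet eigenfunction with eigenvalue $\nu$. It extends to an analytic solution of the first equation in \eqref{rec}, which is odd about both points $\pm\pi/2$. Hence $f_0(q)=F_0(\sin q)\cos q$ with $F_0$ smooth on $[-1,1]$. The zeros of $f_0$ are simple, so $F_0(\pm1)\ne0$. In the variable $\xi=\sin q$ the equation for $f_0$ becomes
\[
\mathcal LF_0=(1-k^2-\nu)F_0,\qquad \mathcal L=(1-\xi^2)\partial_\xi^2-3\xi\partial_\xi-k^2\xi^2 .
\]
The operator $\mathcal L$ is symmetric for the weight $\sqrt{1-\xi^2}$, and $\mathcal L_\xi e^{ik\xi z}=\mathcal L_ze^{ik\xi z}$. Put
\[
\rho(z)=\sqrt{1-z^2}\,F_0(z),\qquad e_\xi(z)=e^{ik\xi z},\qquad F(\xi)=\int_{-1}^1\rho\,e_\xi\,dz .
\]
Then $F$ is a non-zero entire solution of the same equation as $F_0$. We take $f(q)=F(\sin q)\cos q$.

We look for $u_r^+(q)=G_r(\sin q)$. The remaining equations become
\begin{gather*}
G_1=\frac i{v_1}\big((1-\xi^2)F'-\xi F\big),\qquad G_2=-\frac{2g}{v_2}(1-\xi^2)F,\\
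2g\,(G_{r+1}+G_{r-1})=iG_r'\quad(r\ge2).
\end{gather*}
Since $\partial_ze_\xi=ik\xi e_\xi$, we have $G_1(\xi)=T_1[e_\xi]$ and $G_2(\xi)=T_2[e_\xi]$, where
\[
T_1[\phi]=-\frac1{v_1}\int_{-1}^1\rho\,\Big(\frac{\phi'}k+kz\Big(\phi+\frac{\phi''}{k^2}\Big)\Big)dz,\qquad
T_2[\phi]=-\frac{2g}{v_2}\int_{-1}^1\rho\,\Big(\phi+\frac{\phi''}{k^2}\Big)dz .
\]
Because $k<4|g|$, the relation $\cos\vartheta(z)=-kz/(4g)$ defines a smooth function $\vartheta:[-1,1]\to(0,\pi)$ whose derivative never vanishes. Let $U_j=\sin((j+1)\vartheta)/\sin\vartheta$, and define
\[
G_r(\xi)=T_2[U_{r-2}\,e_\xi]-T_1[U_{r-3}\,e_\xi],\qquad r\ge1 .
\]
This agrees with the formulas for $G_1$ and $G_2$, since $U_{-2}=-1$, $U_{-1}=0$ and $U_0=1$. It satisfies the recursion, since $i\partial_\xi e_\xi=4g\cos\vartheta\,e_\xi$ and $U_{j+1}+U_{j-1}=2\cos\vartheta\,U_j$.

Carrying out the differentiations in $z$, we obtain
\[
G_r(\xi)=\sum_\pm\int_{-1}^1\rho\,\big(r^2\alpha^\pm_2+r\alpha^\pm_1+\alpha^\pm_0\big)e^{\pm ir\vartheta}\,dz .
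\]
The amplitudes $\alpha_j^\pm$ are smooth in $(z,\xi)$ and independent of $r$, and
\[
\alpha_2^\pm=\mp\frac{(\vartheta')^2}{2ik^2\sin\vartheta}\Big(\frac{kz}{v_1}-\frac{2g}{v_2}e^{\pm i\vartheta}\Big)e^{\mp2i\vartheta}\,e_\xi .
\]
The bracket has non-zero imaginary part, so $\alpha_2^\pm$ never vanishes. By \eqref{erd}, uniformly for $\xi\in[-1,1]$,
\[
G_r(\xi)=r^{1/2}\sum_\pm\sum_{z=\pm1}C_{\pm,z}(\xi)\,e^{\pm ir\vartheta(z)}+O(r^{-1/2}),
\]
with bounded, non-zero coefficients $C_{\pm,z}(\xi)$. This gives the upper bound. The four frequencies $\pm\vartheta(1)$, $\pm\vartheta(-1)$ are distinct modulo $2\pi$. Hence the Ces\`aro means of $|G_r(\xi)|^2/r$ converge to $\sum|C_{\pm,z}(\xi)|^2>0$, and $\sum_r|G_r(\xi)|^2=\infty$.
\end{proof}

\end{document}
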